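\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{The spectral Lov\'asz--Simonovits theorem:\\ the full range and the triangle density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_{n,2,q}$ and $Y_{n,2,q}$ arise from the bipartite Tur\'an graph by placing a star, respectively a matching, with $q$ edges in a largest part. Li, Feng and Peng proved that for $q\le\frac1{11}\sqrt n$, an $n$-vertex graph whose spectral radius reaches that of either graph has at least $q\lfloor n/2\rfloor$ triangles.
Firstly, for large $n$, we prove the star version for all $q<n/2$, as conjectured by Li, Lu and Peng. We also locate the threshold of the matching version within an additive constant: it is $\sqrt{n/2}$ for even $n$ and $\sqrt n$ for odd $n$.
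Secondly, we remove every restriction on the spectral radius $\lambda$. Each $n$-vertex graph has at least $\frac1{48}(2\lambda-n)(2\lambda^2+5\lambda n+n^2)$ triangles, so the best constant in the Bollob\'as--Nikiforov bound $t\ge Cn^2(\lambda-n/2)$ is $C=1/6$.
Thirdly, we determine the minimum triangle density for $n/2\le\lambda\le 3n/4$. It is attained by a clique joined to a balanced complete bipartite graph. The spectral triangle density conjecture of Li, Feng and Peng turns out to be false at every value of its parameter.
\end{abstract}

\section{Introduction}

By Mantel's theorem, the balanced complete bipartite graph $T_{n,2}$ has the most edges among triangle-free graphs of order $n$. The supersaturation problem asks how fast the number $t(G)$ of triangles must grow beyond this threshold.

\subsection{Counting triangles by edges}

For a small surplus of edges the answer is exact.

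\begin{theorem}[Lov\'asz--Simonovits \cite{LS}]
If $1\le q<n/2$, then every $n$-vertex graph with at least $\lfloor n^2/4\rfloor+q$ edges satisfies $t(G)\ge q\lfloor n/2\rfloor$.
\end{theorem}

For a surplus of order $n^2$, Goodman \cite{Goo} and Bollob\'as \cite{Bol} gave lower bounds, and Razborov \cite{Raz} found the minimum triangle density. Nikiforov \cite{Nik} and Reiher \cite{Rei} extended his theorem to larger cliques. In all these results, a complete multipartite graph with a bounded number of parts is extremal.

\subsection{Counting triangles by the spectral radius}

Let $\lambda(G)$ be the largest adjacency eigenvalue of $G$. Bollob\'as and Nikiforov \cite{BN} proved that
\begin{equation}\label{BN}
t(G)\ge \frac{n^2}{12}\Big(\lambda(G)-\frac n2\Big).
\end{equation}
Ning and Zhai \cite{NZ} and Li, Lu and Peng \cite{LLP} obtained exact results just above $\lambda(T_{n,2})$. Let $T_{n,2,q}$ (respectively $Y_{n,2,q}$) be $T_{n,2}$ with a $q$-edge star (respectively matching) added inside a part of size $\lceil n/2\rceil$.

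\begin{theorem}[Li--Feng--Peng \cite{LFP}]\label{old}
Let $G$ have $n$ vertices and let $1\le q\le\frac1{11}\sqrt n$.

{\rm (a)} If $\lambda(G)\ge\lambda(Y_{n,2,q})$, then $t(G)\ge q\lfloor n/2\rfloor$.

{\rm (b)} If $\lambda(G)\ge\lambda(T_{n,2,q})$, then $t(G)\ge q\lfloor n/2\rfloor$, with equality only for $G=T_{n,2,q}$.
\end{theorem}

Li, Lu and Peng \cite{LLP} conjectured that (b) holds for all $q<n/2$. For large $n$, Fang, Li, Lin and Ma \cite{FLLM} proved it for $q\le\delta n$ with a small $\delta>0$, and they treated all color-critical graphs. Chen and Li \cite{CL} proved (a) for $q\le(1/\sqrt2-\varepsilon)\sqrt n$ and showed that the constant $1/\sqrt2$ cannot be raised. Wu and Lu \cite{WL} settled the analogues of (a) and (b) for $K_{r+1}$ with $r\ge3$, which excludes the triangle.

All these sharp results concern a spectral radius within $O(1)$ of the Tur\'an value. For larger values, Li, Feng and Peng asked for the best constant in \eqref{BN}, noting that it is at most $2/9$ \cite[Problem 7.1]{LFP}. They also proposed the \emph{spectral triangle density conjecture} \cite[Conjecture 7.2]{LFP}. It says that for $\gamma\in(\frac12,1)$, the number of triangles subject to $\lambda(G)\ge\gamma n$ is minimized by Razborov's construction: a complete multipartite graph whose parts are equal, except for one that may be smaller.

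\section{Main results}

\subsection{The full range of $q$}

Our first theorem covers every $q$ for which $T_{n,2,q}$ exists.

\begin{theorem}\label{star}
Let $n$ be sufficiently large and $1\le q<n/2$. If $G$ is an $n$-vertex graph with $\lambda(G)\ge\lambda(T_{n,2,q})$, then $t(G)\ge q\lfloor n/2\rfloor$, with equality if and only if $G=T_{n,2,q}$.
\end{theorem}

Put $c_n=1$ for even $n$ and $c_n=2$ for odd $n$.

\begin{theorem}\label{match}
Let $n$ be sufficiently large and $2\le 2q\le\lceil n/2\rceil$. The statement
\[
\lambda(G)\ge\lambda(Y_{n,2,q})\ \Longrightarrow\ t(G)\ge q\lfloor n/2\rfloor\qquad\text{for all $n$-vertex graphs $G$}
\]
is true if $q\le\sqrt{c_nn/2}$, and false if $q\ge\sqrt{c_nn/2}+2$.
\end{theorem}

\noindent{\bf Remark.} For odd $n$ this gains a factor $\sqrt2$ over \cite{CL}. It conflicts with \cite[Example 3.3]{LFP}, which asserts that $\lambda(T_{n,2,q-1})>\lambda(Y_{n,2,q})$ when $q=0.8\sqrt n$. That assertion is incorrect: for $n=400$ and $q=16$, the squares of the two sides are about $40031.2$ and $40032.1$.

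\subsection{The spectral triangle density}

For $\gamma\in[\frac12,1]$, let $a=a(\gamma)$ be the nonnegative root of $2a^2=(1-\gamma)(\gamma+a)$. Define
\[
P(\gamma)=\frac{(2\gamma-1)(2\gamma^2+5\gamma+1)}8,\qquad
\Phi(\gamma)=\begin{cases}0,&0\le\gamma\le\frac12,\\ 1-6a^2+4a^3,&\frac12\le\gamma\le\frac34,\\ P(\gamma),&\frac34\le\gamma\le1.\end{cases}
\]

\begin{theorem}\label{dens}
Every graph $G$ with $n$ vertices and $\lambda(G)=\gamma n$ satisfies
\[
t(G)\ge\Phi(\gamma)\frac{n^3}6\ge P(\gamma)\frac{n^3}6 .
\]
For fixed $\gamma\in[\frac12,\frac34]$, the minimum of $t(G)$ over $n$-vertex graphs with $\lambda(G)\ge\gamma n$ is $(\Phi(\gamma)+o(1))n^3/6$. It is attained asymptotically by the join $K_c\vee T_{n-c,2}$ with $c=(1-2a+o(1))n$. The same formula holds for $\gamma=(2+\sqrt{13})/6$.
\end{theorem}

\begin{corollary}\label{cor}
Every $n$-vertex graph satisfies $t(G)\ge\frac16n^2(\lambda(G)-\frac n2)$. Equivalently, $\lambda(G)\ge\frac n2+\frac{2q}n$ forces $qn/3$ triangles, for all $n$ and all real $q>0$. The constant $\frac16$ is best possible.
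\end{corollary}

\noindent{\bf Remark.} At $\gamma=2/3$ the minimum is $(0.03627\ldots+o(1))n^3$, while the conjectured minimizer $T_{n,3}$ has about $0.03704n^3$ triangles. Proposition \ref{false} refutes the conjecture for every $\gamma\in(\frac12,1)$.

\subsection{Our approach and organization}

{\bf Our approach.} Theorems \ref{star} and \ref{match} start from the supersaturation-stability argument of \cite{LFP} and a second-order expansion of $\lambda^2$. Related expansions appear in \cite{Zha,FLLM,CL,WL}. For $q$ of order $n$ we follow the outline of Wu and Lu \cite{WL}: find one vertex that meets almost all added edges, and treat it separately.

The main new tool is an identity (Lemma \ref{identity}) that merges Goodman's count \cite{Goo} with the eigenvalue equation. It writes the excess of the triangle density over $P(\gamma)$ as a sum over non-adjacent pairs. To control its terms we optimize vertex weights, as in \cite{Raz,Nik,Rei}, and use a second-order form of Zykov symmetrization \cite{Zyk}.

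\medskip\noindent{\bf Organization.} Section \ref{pre} contains the tools. Theorems \ref{star} and \ref{match} are proved in Section \ref{s4}, and Theorem \ref{dens} in Section \ref{s5}. These two sections are independent. Section \ref{s6} lists what remains open.

\medskip\noindent{\bf Notation.} We write $e(G)$ for the number of edges, $A(G)$ for the adjacency matrix, $N(v)$ for a neighborhood and $d_H(v)$ for a degree in $H$. Throughout, $p=n/2$ and $k=\lfloor n/2\rfloor$.

\section{Preliminaries}\label{pre}

\subsection{Nearly bipartite graphs}

\begin{lemma}\label{known}
Let $G$ have $n$ vertices and spectral radius $\lambda$.

{\rm (i) \cite{BN}} We have $3t(G)\ge\lambda(\lambda^2-e(G))$.

{\rm (ii) \cite{BBC}} If at least $f$ edges must be deleted to make $G$ bipartite, then $t(G)\ge\frac n6\big(e(G)+f-\frac{n^2}4\big)$.
\end{lemma}

Given a partition $V(G)=V_1\cup V_2$ with $|V_i|=n_i$, let $F$ be the graph of edges inside the parts, and $M$ the graph of non-adjacent pairs between them. Put
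\[
f=e(F),\quad m=e(M),\quad D=\lfloor n^2/4\rfloor-n_1n_2,\quad W=n_2e(G[V_1])+n_1e(G[V_2]).
\]

\begin{lemma}\label{expand}
If $1\le q\le n$, $f+m+D\le15q$ and $n$ is large, then
\[
\lambda^2=\Big\lfloor\frac{n^2}4\Big\rfloor-D-2m+\frac{2W}p+\frac1p\sum_v\big(d_F(v)-d_M(v)\big)^2+O\Big(\frac{(1+|n_1-n_2|)q^2}{n^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $K=A(F)-A(M)$ and let $\bm1_i$ be the indicator vector of $V_i$. Then $\|K\|=O(\sqrt q)$ and $\lambda=p+O(\sqrt n)$. Put $R_{ij}=\bm1_i^{\rm T}(I-K/\lambda)^{-1}\bm1_j$. A Perron vector $\bm x$ with sums $X_i$ over $V_i$ satisfies $\lambda\bm x=(I-K/\lambda)^{-1}(X_2\bm1_1+X_1\bm1_2)$. Summing over each part and eliminating $X_1,X_2$ gives $(\lambda-R_{12})^2=R_{11}R_{22}$.

The degrees of $F\cup M$ sum to $O(q)$. So $\|K\bm1_i\|^2$ and $\bm1_i^{\rm T}K^3\bm1_j$ are $O(q^2)$, and $\bm1_i^{\rm T}K^\ell\bm1_j=O(q^2)\|K\|^{\ell-2}$ for $\ell\ge4$. Up to errors $O(q^2/n^3)$, the geometric series therefore gives
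\[
R_{ii}=n_i+\frac{2e(G[V_i])}\lambda+\frac{\|K\bm1_i\|^2}{\lambda^2},\qquad R_{12}=-\frac m\lambda+\frac{\bm1_1^{\rm T}K^2\bm1_2}{\lambda^2}.
\]
Hence
\[
\lambda^2=n_1n_2-2m+\frac{2W}\lambda+\frac{n_2\|K\bm1_1\|^2+n_1\|K\bm1_2\|^2+2\lambda\bm1_1^{\rm T}K^2\bm1_2}{\lambda^2}+O\Big(\frac{q^2}{n^2}\Big).
\]
In particular $\lambda=p+O(q/n)$. Replace $\lambda,n_1,n_2$ by $p$ in the two fractions. The second becomes $\|K\bm1\|^2/p$, and the error is as stated.
\end{proof}

\subsection{The function $\Phi$}

Put $b=(3-2\gamma)/4$ and $s=\gamma+b=(3+2\gamma)/4$. Direct expansion gives
\begin{equation}\label{square}
(3-2h)(\gamma+h)=2s^2-2(h-b)^2,\qquad P(\gamma)=1-2s^2(1-\gamma).
\end{equation}
For $\gamma\ge\frac12$ let $g=a-b$ and $E=2(1-\gamma)g^2$. By \eqref{square} and the equation for $a$,
\begin{equation}\label{PE}
1-6a^2+4a^3=P+E .
\end{equation}
So $\Phi\ge P$ on $[0,1]$. With $\rho=\sqrt{(1-\gamma)(1+7\gamma)}$ we have
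\begin{equation}\label{g}
g=\frac{\rho-(2-\gamma)}4=\frac{(2\gamma-1)(3-4\gamma)}{4(\rho+2-\gamma)}.
\end{equation}

\begin{lemma}\label{phi}
{\rm (i)} On $[\frac12,\frac34]$ we have $0\le g\le\frac1{64(2-\gamma)}$, $a\le\frac{2-\gamma}3$ and $E<1.1\cdot10^{-4}$.

{\rm (ii)} On $[0,1]$, $\Phi$ is a convex function of $\gamma^2$. On $(\frac12,1]$ it is differentiable and $\Phi'>0$.

{\rm (iii)} The quantity $\gamma^2-3\gamma\Phi/\Phi'$ is at least $b^2$ on $(\frac12,\frac34]$, and at least $(9-7\gamma)^2/100$ on $[\frac34,1]$.
\end{lemma}

\begin{proof}
Let $\gamma\in[\frac12,\frac34]$. Then $\rho\ge2-\gamma\ge\frac54$ and $(2\gamma-1)(3-4\gamma)\le\frac18$. So \eqref{g} gives the bound on $g$ in (i), and also $g\le(2\gamma-1)(3-4\gamma)/10$. Thus $g\le\frac1{80}$ and $E\le\frac49\cdot64^{-2}$. Next, $g''=-4/\rho^3\in[-2.05,0)$, and $g'$ falls from $\frac16$ to $-\frac15$. Hence $g\le(\gamma-\frac12)/6$, which is the bound on $a$.

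These estimates give $|E'|\le g/2$ and $E''=4(1-\gamma)(g'^2+gg'')-8gg'>-0.1$. Also $E=E'=0$ at $\frac12$ and $\frac34$. For $\gamma\ge\frac12$ we have $P'\ge1$ and $\gamma P''-P'=(12\gamma^2+3)/8\ge\frac34$. So $\Phi'/\gamma$ is positive, continuous and increasing on $(\frac12,1]$, which proves (ii).

For (iii) on $(\frac12,\frac34]$, note that $\gamma^2-b^2=\frac3{16}(2\gamma+3)(2\gamma-1)$. We get
\begin{align*}
(\gamma^2-b^2)P'-3\gamma P&=\tfrac3{128}(2\gamma-1)^2(9-8\gamma-4\gamma^2)\ge\tfrac3{32}(2\gamma-1)^2(3-4\gamma),\\
(\gamma^2-b^2)|E'|+3\gamma E&\le\tfrac{27}{64}(2\gamma-1)g+\tfrac32g^2\le0.06(2\gamma-1)^2(3-4\gamma).
\end{align*}
Thus $(\gamma^2-b^2)\Phi'\ge3\gamma\Phi$. On $[\frac34,1]$,
\[
\gamma^2-\frac{3\gamma P}{P'}-\frac{(9-7\gamma)^2}{100}=\frac{(1-\gamma)(588\gamma^3+660\gamma^2-1131\gamma+243)}{100(12\gamma^2+16\gamma-3)},
\]
and the cubic is positive at $\frac34$ and increasing from there.
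\end{proof}

\subsection{An identity for weighted graphs}

Give the vertices of $G$ nonnegative weights $w_v$ with sum $1$, and write $w(S)=\sum_{v\in S}w_v$. Let $\gamma=\gamma(w)$ be the largest eigenvalue of the matrix $(\sqrt{w_uw_v}A_{uv})$, and let $\tau=\tau(w)$ be six times the sum of $w_uw_vw_z$ over all triangles $uvz$. Uniform weights give $\gamma=\lambda/n$ and $\tau=6t/n^3$. For every function $\xi$ with nonzero denominator, Rayleigh's principle reads
\begin{equation}\label{ray}
\gamma(w)\ge\frac{\sum_{u,v}A_{uv}w_uw_v\xi_u\xi_v}{\sum_vw_v\xi_v^2}.
\end{equation}

Assume $\gamma>0$. Choose $x\ge0$ with $\gamma x_v=\sum_{u\in N(v)}w_ux_u$ and $\sum_vw_vx_v=1$. Put
\[
B_v=V(G)\setminus N(v),\qquad h_v=w(B_v),\qquad y_v=\sum_{u\in B_v}w_ux_u=1-\gamma x_v .
\]
Note that $v\in B_v$, $x_v\le1/\gamma$ and $\sum_vw_vy_v=1-\gamma$.

A \emph{non-edge} is an unordered pair $uv$ of distinct non-adjacent vertices. We label it so that $\eta=y_v-y_u\ge0$, and put $\Delta=w(B_u\triangle B_v)$. For $0<\sigma\le s$ define
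\begin{align*}
\chi_\sigma(h)&=\frac{2\sigma^2}{\gamma+h}+2h-3=\frac{2(h-b)^2-2(s^2-\sigma^2)}{\gamma+h},\\
\Theta_\sigma(uv)&=2\sigma^2\Big(\frac{1-\eta}{\gamma+h_u}+\frac{1+\eta}{\gamma+h_v}\Big)+2(h_u+h_v)-6+\Delta .
\end{align*}

\begin{lemma}\label{identity}
We have
\[
\tau-P(\gamma)-2(s^2-\sigma^2)(1-\gamma)=\sum_vw_v^2\chi_\sigma(h_v)+\sum_{\text{\rm non-edges }uv}w_uw_v\Theta_\sigma(uv).
\]
\end{lemma}

\begin{proof}
The common neighborhood of $u$ and $v$ has weight $1-h_u-h_v+w(B_u\cap B_v)$. Summing over ordered adjacent pairs gives
\[
\tau=1+\sum_u\sum_{v\in B_u}w_uw_v\big(2h_u-3+w(B_v\setminus B_u)\big).
\]
Since $\sum_{v\in B_u}w_v(1-y_v)=\gamma y_u$, we also have
\begin{equation}\label{delta}
1-\gamma=\sum_uw_uy_u=\sum_u\sum_{v\in B_u}w_uw_v\frac{1+y_u-y_v}{\gamma+h_u}.
\end{equation}
Add $2\sigma^2$ times \eqref{delta} to the formula for $\tau$ and use \eqref{square}.
\end{proof}

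Let $\beta(\eta)=\sqrt{3(1-\eta)}+\sqrt{5(1+\eta)}-4$. This function is concave, with maximum $\beta(\frac14)=0$. Moreover $\beta(\frac12)>-0.0367$, $\beta(\frac58)>-0.089$ and $\beta(0.66)>-0.11$.

\begin{lemma}\label{pair}
We have $\chi_\sigma\ge-4(s-\sigma)$. Every non-edge $uv$ satisfies $w(B_v\setminus B_u)\ge\gamma\eta$ and
\begin{align}
\Delta&\ge\gamma\eta+|h_v-h_u-\gamma\eta|,\label{p0}\\
\Theta_\sigma(uv)+8(s-\sigma)&\ge\gamma\eta(1-2\eta)\qquad\text{if }\eta\le\tfrac14,\label{p1}\\
\Theta_\sigma(uv)+8(s-\sigma)&\ge2s\beta(\eta)+\gamma\eta/2.\label{p2}
\end{align}
\end{lemma}

\begin{proof}
The bound on $\chi_\sigma$ is the AM--GM inequality. As $x\le1/\gamma$, we have $\eta\le w(B_v\setminus B_u)/\gamma$. Hence $\Delta=2w(B_v\setminus B_u)-(h_v-h_u)\ge2\gamma\eta-(h_v-h_u)$. Together with $\Delta\ge h_v-h_u$ this is \eqref{p0}.

So $\Delta\ge\alpha(h_v-h_u)+(1-\alpha)\gamma\eta$ for $0\le\alpha\le1$. With $U=\gamma+h_u$ and $U'=\gamma+h_v$ this gives
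\[
\Theta_\sigma\ge(2-\alpha)U+\frac{2\sigma^2(1-\eta)}U+(2+\alpha)U'+\frac{2\sigma^2(1+\eta)}{U'}-8s+(1-\alpha)\gamma\eta .
\]
Apply AM--GM to the terms in $U$ and to those in $U'$. The choice $\alpha=2\eta$ gives \eqref{p1}. The choice $\alpha=\frac12$ gives $\Theta_\sigma\ge2\sigma(4+\beta(\eta))-8s+\gamma\eta/2$, which implies \eqref{p2} because $\beta\le0$.
\end{proof}

\section{Proofs of Theorems \ref{star} and \ref{match}}\label{s4}

Let $n\to\infty$ and $1\le q<n/2$. Let $G$ satisfy $t=t(G)\le qk$ and $\lambda^2\ge\lfloor n^2/4\rfloor$, and let $V_1\cup V_2$ be a maximum cut. Lemma \ref{known} gives $e(G)\ge\lfloor n^2/4\rfloor-3q$, then $f\le6q$, and so $D+m\le9q$. In particular $|n_1-n_2|=O(\sqrt n)$.

Counting the triangles that meet both parts, we get
\begin{equation}\label{tri}
t\ge W-\sum_vd_F(v)d_M(v)\ge f\big(\min\{n_1,n_2\}-m\big).
\end{equation}
Substituting the first inequality into Lemma \ref{expand} yields
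\begin{equation}\label{up}
\lambda^2\le\Big\lfloor\frac{n^2}4\Big\rfloor+\frac{2qk}p-D-2m+\frac1p\sum_v\big(d_F(v)^2+d_M(v)^2\big)+O\Big(\frac{(1+|n_1-n_2|)q^2}{n^2}\Big).
\end{equation}
Write $\lambda_T=\lambda(T_{n,2,q})$ and $\lambda_Y=\lambda(Y_{n,2,q})$. Up to errors $O(q^2/n^2)$, Lemma \ref{expand} also gives
\begin{equation}\label{TY}
\lambda_T^2=\Big\lfloor\frac{n^2}4\Big\rfloor+\frac{2qk+q^2+q}p,\qquad\lambda_Y^2=\Big\lfloor\frac{n^2}4\Big\rfloor+\frac{2qk+2q}p .
\end{equation}
We shall use that a graph with $j$ edges and $\nu$ pairs of disjoint edges has $\sum_vd(v)^2=j^2+j-2\nu$.

\begin{lemma}\label{small}
If $q=o(n)$, then $f\le q+O(q(D+m)/n)$ and
\[
\lambda^2\le\lambda_T^2-(1-o(1))(D+2m)+O(q^2/n^2).
\]
\end{lemma}

\begin{proof}
We have $\min\{n_1,n_2\}\ge k-D$ and $|n_1-n_2|\le2D+1$. So \eqref{tri} gives the bound on $f$. Then $f^2+f+m^2+m\le q^2+q+o(n)(D+m)$, and \eqref{up} and \eqref{TY} finish the proof.
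\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{match}}]
Suppose that $q^2\le c_np$, $t<qk$ and $\lambda\ge\lambda_Y$. As $\lambda_T^2-\lambda_Y^2=O(1)$, Lemma \ref{small} gives $D+m=O(1)$, and then $f\le q$. We claim that
\begin{equation}\label{claim}
p(\lambda^2-\lambda_Y^2)\le-c_np+q^2-q+O(1).
\end{equation}
If $D+2m>0$, then $D+2m\ge c_n$, since $D$ is even for odd $n$. So \eqref{claim} follows from \eqref{up} and \eqref{TY}. If $D=m=0$, then $f\le q-1$ by \eqref{tri}. Hence $W\le(q-1)\lceil n/2\rceil\le qk-p+q$, and \eqref{claim} follows from Lemma \ref{expand}. The right side of \eqref{claim} is negative for large $n$, a contradiction.

Now let $q\ge\sqrt{c_np}+2$. For even $n$, add a $q$-edge star to the larger part of $K_{p+1,p-1}$, as in \cite{CL}. For odd $n$, take $T_{n,2,q-1}$, as in \cite{LFP}. Either graph has fewer than $qk$ triangles, and by Lemma \ref{expand} it satisfies
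\[
p(\lambda^2-\lambda_Y^2)\ge q^2-3q-c_np-O(q^2/n).
\]
Here $q^2-3q-c_np$ is always at least $q-4$, and it is at least $q^2/2$ when $q\ge n^{2/3}$. Thus $\lambda>\lambda_Y$.
\end{proof}

For Theorem \ref{star}, suppose that $t\le qk$, $\lambda\ge\lambda_T$ and $G\ne T_{n,2,q}$ for infinitely many $n$. Passing to a subsequence, we may assume that $q/p\to\theta\in[0,1]$.

\begin{lemma}
We have $\theta>0$.
\end{lemma}

\begin{proof}
If $\theta=0$, then Lemma \ref{small} gives $D=m=0$ and $f\le q$. By \eqref{up} and \eqref{TY}, $\sum_vd_F(v)^2\ge q^2+q-o(q)$. So $f=q$, and $F$ has $o(q)$ pairs of disjoint edges.

Two disjoint edges are joined by at most four others, so their presence would produce at least $\max\{1,q-5\}\ge q/6$ such pairs. Thus $F$ is a star or a triangle. Since $t\le qk$, it is a star in a part of size $\lceil n/2\rceil$. So $G=T_{n,2,q}$, a contradiction.
\end{proof}

\begin{lemma}\label{hub}
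We have $m=o(n)$ and $f=q+o(n)$, and some vertex $u$ has $d_F(u)=q+o(n)$.
\end{lemma}

\begin{proof}
Let $L=\{v:d_F(v)+d_M(v)\ge n^{2/3}\}$. Then $|L|=O(n^{1/3})$, so $L$ spans $o(n)$ pairs. The vertices outside $L$ contribute $o(n^2)$ to the sums in \eqref{tri} and \eqref{up}.

For $v\in L$, let $\alpha_v$ and $\mu_v$ be $d_F(v)$ and $d_M(v)$ divided by the size of the part not containing $v$. As the cut is maximum, $\alpha_v\le1-\mu_v$. Put $\pi_v=\alpha_v(1-\mu_v)$, and let $m_0$ count the edges of $M$ that avoid $L$. By \eqref{tri}, $\sum_L\pi_v\le\theta+o(1)$. By \eqref{up} and \eqref{TY},
\[
\theta^2+\frac{2m_0}p\le\sum_L(\alpha_v^2+\mu_v^2-2\mu_v)+o(1)=\sum_L\big(\pi_v^2-(1-\alpha_v^2)\mu_v(2-\mu_v)\big)+o(1).
\]
Hence one vertex $u$ has $\pi_u=\theta+o(1)$, and the other $\pi_v$ sum to $o(1)$. Moreover $m_0=o(n)$ and $\sum_L(1-\alpha_v^2)\mu_v=o(1)$.

Now $1-\alpha_u^2\ge\mu_u$, while $\alpha_v^2\le\pi_v=o(1)$ for $v\ne u$. So $\sum_L\mu_v=o(1)$. This gives $m=o(n)$ and $d_F(u)=q+o(n)$. Finally, \eqref{tri} gives $f\le q+o(n)$.
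\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{star}}]
Let the parts of $G-u$ have sizes $r_1\le r_2$, so that $r_2\ge k$. Let $u$ have $d_1$ and $d_2$ neighbors in them, and put $z=d_1d_2=(\theta+o(1))p^2$. Let $f'$ and $m'$ count the edges of $F$ and $M$ that avoid $u$. Both are $o(n)$. Counting triangles with and without $u$, we find
\begin{equation}\label{r}
\zeta:=\big(qk-z+m'-f'(r_1-m')\big)/p\ge0 .
\end{equation}

Let $G_0$ consist of $K_{r_1,r_2}$ and the vertex $u$ with its neighborhood unchanged, and put $\lambda_0=\lambda(G_0)=p+o(n)$. The unit Perron vectors $\bm x$ of $G$ and $\bm x_0$ of $G_0$ have entries $O(n^{-1/2})$, by Cauchy--Schwarz. In both graphs, the neighborhood of a vertex $v\ne u$ differs from the opposite part in $o(n)$ vertices. So the eigenvalue equations show that all entries other than that of $u$ equal $(1+o(1))n^{-1/2}$. The double-eigenvector identity $(\lambda-\lambda_0)\bm x^{\rm T}\bm x_0=\bm x^{\rm T}(A(G)-A(G_0))\bm x_0$ of \cite{Row} then yields
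\begin{equation}\label{G0}
\lambda^2-\lambda_0^2=2(f'-m')+o(f'+m').
\end{equation}

Scale $\bm x_0$ to be $1$ at $u$, and let $X_1,X_2$ be its sums over the two parts. Then $\lambda_0X_1=r_1X_2+d_1$, $\lambda_0X_2=r_2X_1+d_2$ and $\lambda_0^2=d_1(X_2+1)+d_2(X_1+1)$. Therefore
\[
(\lambda_0^2-d_1-d_2)(\lambda_0^2-r_1r_2)=2z\lambda_0+r_2d_1^2+r_1d_2^2 .
\]
Keep $z$ fixed and let $d_2$ range over $[z/r_1,r_2]$. Both $d_1+d_2$ and $r_2d_1^2+r_1d_2^2$ are strictly convex in $d_2$. Their values at the right end exceed those at the left end by
\[
(r_2-r_1)\Big(1-\frac z{r_1r_2}\Big)\ge0\qquad\text{and}\qquad(r_2-r_1)\Big(r_1r_2-\frac{z^2}{r_1r_2}\Big)\ge0 .
\]
Replacing $(d_1,d_2)$ by $(z/r_2,r_2)$ and rearranging, we obtain
\begin{equation}\label{Psi}
\lambda_0^2\le r_2(n-r_2)+\Psi(r_2,z,\lambda_0),\qquad\Psi(r,z,x)=\frac zr+\frac{2z}x-\frac z{x^2}\Big(n-1-r-\frac zr\Big).
\end{equation}
Equality holds exactly when $u$ is joined to all of a part of size $r_2$. In particular $\lambda_T^2=\lfloor n^2/4\rfloor+\Psi(k,qk,\lambda_T)$.

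On the segment from $(k,qk,\lambda_T)$ to $(r_2,z,\lambda_0)$ we have
\[
\Psi_r=-\theta^2+o(1),\qquad\Psi_z=(2+2\theta+o(1))/p,\qquad\Psi_x=O(1).
\]
Also $\lambda_0-\lambda_T=O(|\lambda_0^2-\lambda_T^2|/n)$. The mean value theorem, with \eqref{r}, \eqref{G0} and \eqref{Psi}, gives
\[
0\le\lambda^2-\lambda_T^2\le-(1-o(1))\big(\theta^2(r_2-k)+(2+2\theta)\zeta+2\theta f'+2m'\big).
\]
So $r_2=k$ and $\zeta=f'=m'=0$. Thus $G=G_0$ and $z=qk$. Strict inequality in \eqref{Psi} would now give $\lambda<\lambda_T$. Hence $u$ is joined to all of a part of size $k$ and to $q$ vertices of the other part. That is, $G=T_{n,2,q}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{dens}}\label{s5}

We first prove $\tau\ge\Phi(\gamma)$ under conditions on the numbers $y_v$ (Lemmas \ref{high} and \ref{low}). Then we show that a worst counterexample meets these conditions (Lemmas \ref{deg} and \ref{sep}).

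\begin{lemma}\label{high}
If $\frac34\le\gamma\le1$ and $y_v\le(7\gamma+1)/10$ for all $v$, then $\tau\ge P(\gamma)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{identity} with $\sigma=s$. As $\chi_s\ge0$, it suffices to show that $\Theta_s\ge0$ for each non-edge. For $\eta\le\frac14$ this is \eqref{p1}. For $\frac14\le\eta\le0.66$, the bounds \eqref{p2} and $\gamma\ge2s/3$ give $\Theta_s\ge s(2\beta(\eta)+\eta/3)$. This concave function is positive at both ends of the interval.

Let $\eta>0.66$. Then $\gamma>\frac45$, so $\omega=2s^2/\gamma^2$ lies in $[3,4.2]$. Put $z=h_v-h_u-\gamma\eta$. Bound $1/(\gamma+h_u)$ and $1/(\gamma+h_v)$ below by their tangents at $h_u=0$ and $h_v=\gamma\eta$. With \eqref{p0} we get
\[
\Theta_s\ge\frac{2s^2(2-\eta)}\gamma-6+3\gamma\eta+h_u\Big[4-\omega\Big(1-\eta+\frac1{1+\eta}\Big)\Big]+z\Big[2-\frac\omega{1+\eta}\Big]+|z| .
\]
The first bracket is positive, since $4.2\cdot0.95<4$. The second lies in $[-1,1]$. Therefore
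\[
80\gamma\Theta_s\ge20(3-2\gamma)^2-10\eta(9+12\gamma-20\gamma^2)\ge140\gamma^3+16\gamma^2-315\gamma+171 .
\]
The last cubic is convex, with value $\frac{17}{27}$ and slope $\frac{10}3$ at $\gamma=\frac56$. So it is positive for $\gamma\ge\frac45$.
\end{proof}

\begin{lemma}\label{low}
Let $\frac12<\gamma\le\frac34$, and suppose that every non-edge has $\gamma/6\le\eta\le(1+2\gamma)/4$. Then $\tau\ge\Phi(\gamma)$. If $\gamma<\frac34$, then equality requires two vertices with $h_v=a$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Every non-edge has $\Theta_\sigma\ge0.034-8(s-\sigma)$.

For $\eta\le\frac14$ we have $\eta\ge\frac1{12}$, so the right side of \eqref{p1} is at least $\frac5{144}>0.034$. For $\eta\ge\frac14$, the right side of \eqref{p2} is concave in $\eta$, and it equals $\gamma/8$ at $\eta=\frac14$. At $\eta=(1+2\gamma)/4$, put $\mu=4\gamma-2\in[0,1]$. By the concavity of $\beta$, the value there is at least
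\[
-\Big(2+\frac\mu4\Big)(0.0367+0.0523\mu)+\frac{(2+\mu)(4+\mu)}{64}\ge0.0516-0.0201\mu+0.0025\mu^2\ge0.034 .
\]

{\bf Step 2.} We choose $\sigma$. Define $\varepsilon$ and $\sigma$ by
\[
\varepsilon=2(s^2-\sigma^2)=2g^2+\frac{4ga(\gamma+a)}{2\gamma+a}.
\]
Since $a\le\frac12<\gamma$, Lemma \ref{phi}(i) gives $\varepsilon\le\frac1{3200}+\frac1{72}<0.01421$. As $s\ge1$, it follows that $4(s-\sigma)<0.0143$.

Put $\psi(h)=h^2\chi_\sigma(h)$. Our choice of $\varepsilon$ makes $\psi'(a)=0$, and $2\psi(a)=E-\varepsilon(1-\gamma)\le0$. The quartic $(\gamma+h)(\psi(h)-\psi(a))$ thus has a double root at $a$. Comparing coefficients, it equals
\[
(h-a)^2\big(2h^2+4gh-\gamma\psi(a)/a^2\big).
\]
So $\psi(h)\ge\psi(a)$ for $h\ge0$. If $\gamma<\frac34$, then $\psi(a)<0$ and equality holds only at $h=a$.

{\bf Step 3.} Assume that $\tau\le\Phi(\gamma)=P+E$, and put $\delta_v=h_v-w_v$. The sum of $w_uw_v$ over all non-edges is $\frac12\sum_vw_v\delta_v$. Applying Lemma \ref{identity} and Step 1 with $s$ and with $\sigma$, we obtain
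\begin{align}
1.1\cdot10^{-4}>\tau-P&\ge\sum_v\Big(\frac{2w_v^2(h_v-b)^2}{\gamma+h_v}+0.017w_v\delta_v\Big),\label{S1}\\
\tau-P-\varepsilon(1-\gamma)&\ge\sum_vC_v,\qquad C_v:=w_v^2\chi_\sigma(h_v)+0.0027w_v\delta_v.\label{S2}
\end{align}

We claim that $C_v\ge0$ whenever $w_v\le\frac13$. Suppose not. Then $2(h_v-b)^2<\varepsilon$ and $b\ge\frac38$, so $h_v>0.29$. Also $0.0143w_v>0.0027\delta_v$, so $w_v>h_v/6.3>\frac1{24}$. If $\delta_v\ge\frac1{24}$, then $w_v\delta_v\ge\frac1{24}(0.29-\frac1{24})>0.01$, contrary to \eqref{S1}. If $\delta_v<\frac1{24}$, then $w_v>0.248$, $b-h_v\ge\frac1{24}-\delta_v>0$ and $\gamma+h_v\le\frac98$. So the term of $v$ in \eqref{S1} is at least
\[
0.248\Big(0.44\Big(\frac1{24}-\delta_v\Big)^2+0.017\delta_v\Big)\ge0.248\Big(\frac{0.017}{24}-\frac{0.017^2}{1.76}\Big)>1.3\cdot10^{-4}.
\]
This again contradicts \eqref{S1}, and the claim follows.

At most two vertices have $w_v>\frac13$. As $w_v\le h_v$, each of them has $C_v\ge\min\{0,\psi(h_v)\}\ge\psi(a)$. So \eqref{S2} gives $\tau-P\ge\varepsilon(1-\gamma)+2\psi(a)=E$. The statement on equality follows from Step 2.
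\end{proof}

Now suppose that $\tau<\Phi(\gamma)$ for some weighting of a graph $G$. Among the weightings that maximize $\Phi(\gamma(w))-\tau(w)$, take one with the smallest support, and delete the vertices of weight zero. Then $\gamma>\frac12$. No two vertices have the same neighborhood, since moving all the weight of one to the other would change neither $\gamma$ nor $\tau$. By Lemma \ref{phi}(ii), every weighting $w'$ satisfies
\begin{equation}\label{opt}
\tau(w')-\tau\ge\Phi(\gamma(w'))-\Phi(\gamma)\ge\frac{\Phi'(\gamma)}{2\gamma}\big(\gamma(w')^2-\gamma^2\big).
\end{equation}
Put $Z=\sum_vw_vx_v^2$. By Cauchy--Schwarz, $Z\ge1$. Let $\bm e_v$ be the unit weight at $v$.

\begin{lemma}\label{deg}
Every vertex has $y_v\le(1+2\gamma)/4$ if $\gamma\le\frac34$, and $y_v\le(7\gamma+1)/10$ if $\gamma\ge\frac34$.
\end{lemma}

\begin{proof}
Take $w'=(1+\epsilon)w-\epsilon\bm e_v$ with small $\epsilon>0$. Then $\tau(w')\le(1+\epsilon)^3\tau$. Using $\xi=x$ in \eqref{ray}, we get $\gamma(w')\ge\gamma+\epsilon\gamma(1-x_v^2/Z)+O(\epsilon^2)$. So \eqref{opt} gives $3\tau\ge\gamma\Phi'(1-x_v^2/Z)$. Since $\tau<\Phi$ and $Z\ge1$,
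\[
(1-y_v)^2=\gamma^2x_v^2\ge\gamma^2-3\gamma\Phi/\Phi' .
\]
Now apply Lemma \ref{phi}(iii).
\end{proof}

\begin{lemma}\label{sep}
Every non-edge $uv$ has $\eta\ge\gamma/6$.
\end{lemma}

\begin{proof}
Suppose that $\mu=x_u-x_v=\eta/\gamma<\frac16$. By Lemma \ref{deg}, $x$ is positive. Since $x_u\ge x_v$ and $N(u)\ne N(v)$, the set $Q=N(u)\setminus N(v)=B_v\setminus B_u$ is nonempty. Put $\ell=x_u^2-x_v^2\le2\mu x_u$ and $\kappa=(x_u-\ell)/\gamma>0$.

Let $w^\epsilon=w+\epsilon(\bm e_u-\bm e_v)$. No triangle contains both $u$ and $v$, so $\tau(w^\epsilon)$ is affine in $\epsilon$. Hence \eqref{opt} gives
\begin{equation}\label{mid}
\gamma(w^\epsilon)^2+\gamma(w^{-\epsilon})^2\le2\gamma^2 .
\end{equation}
Apply \eqref{ray} to $w^\epsilon$ and $\xi=x+\epsilon\kappa\bm1_Q$. Write $X=\sum_{j\in Q}w_jx_j\le w(Q)/\gamma$. As $u,v\notin Q$, we obtain
\[
\gamma(w^\epsilon)\ge\gamma+\frac{\epsilon\gamma\ell+\epsilon^2w(Q)(2\kappa x_u-\gamma\kappa^2)}{Z+\epsilon(\ell+2\kappa X)+O(\epsilon^2)} .
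\]
Insert this into \eqref{mid} and compare the coefficients of $\epsilon^2$:
\[
w(Q)(2\kappa x_u-\gamma\kappa^2)\le\frac{\gamma\ell}Z\Big(\frac\ell2+2\kappa X\Big)\le\frac{\gamma\ell^2}2+2\kappa\ell\,w(Q).
\]
By the choice of $\kappa$, this says $w(Q)(x_u-\ell)^2\le\gamma^2\ell^2/2$. Thus $w(Q)(1-2\mu)^2\le2\gamma^2\mu^2$, and so $\mu>0$. But $w(Q)\ge\gamma\eta=\gamma^2\mu$ by Lemma \ref{pair}. Hence $(1-2\mu)^2\le2\mu$, which fails for $\mu<\frac16$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{dens}}]
By Lemmas \ref{deg} and \ref{sep}, our weighting satisfies the hypotheses of Lemma \ref{high} or of Lemma \ref{low}. This contradicts $\tau<\Phi(\gamma)$. Taking uniform weights, we get the lower bound.

For sharpness, join a clique to $j$ independent sets, each of size $(h+o(1))n$ with $h>0$, all completely joined to one another. Then $6t/n^3\to1-j(3h^2-2h^3)$. The eigenvalue equations show that $\lambda/n$ tends to the positive root $\gamma$ of
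\[
\frac{jh}{\gamma+h}+\frac{1-jh}\gamma=1,\qquad\text{that is,}\qquad jh^2=(1-\gamma)(\gamma+h).
\]
By \eqref{square}, the limit of $6t/n^3$ equals $P(\gamma)+2(1-\gamma)(h-b)^2$. For $\gamma\in[\frac12,\frac34]$ take $j=2$ and $h=a$. For $\gamma=(2+\sqrt{13})/6$ take $j=1$ and $h=b$. In both cases the limit is $\Phi(\gamma)$. Enlarging the clique by $o(n)$ vertices ensures that $\lambda\ge\gamma n$. As $\Phi$ is nondecreasing, the theorem follows.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
For $\gamma\ge\frac12$ we have $P(\gamma)\ge\gamma-\frac12$. The graph $K_{r,r,1}$ has $r^2$ triangles and $\lambda=\frac12(r+\sqrt{r^2+8r})=\frac n2+\frac32+o(1)$, so the constant cannot be raised.
\end{proof}

In the limit, the conjectured minimizer of \cite{LFP} is a weighted complete graph on at least three vertices whose two largest weights are equal. The next result shows that $K_c\vee T_{n-c,2}$ always does strictly better.

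\begin{proposition}\label{false}
Let a complete graph on at least three vertices have positive weights, the two largest being equal. If $\gamma\in(\frac12,1)$, then $\tau>1-6a^2+4a^3$.
\end{proposition}

\begin{proof}
There are no non-edges, and $h_v=w_v$. By \eqref{delta}, $\sum_vw_v^2/(\gamma+w_v)=1-\gamma=2a^2/(\gamma+a)$. So every weight is smaller than $a$. For $\gamma<\frac34$, apply Lemma \ref{low}. For $\gamma\ge\frac34$ we have $a\le b$ by \eqref{g}, so Lemma \ref{identity} gives
\[
\tau-P=\sum_v\frac{2w_v^2(w_v-b)^2}{\gamma+w_v}>2(1-\gamma)(a-b)^2=E.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{s6}

We have not determined the minimum triangle density for $\frac34<\gamma<1$, except at $\gamma=(2+\sqrt{13})/6$. Numerically, the better of the constructions with $j=1$ and $j=2$ stays within about $0.1\%$ of our lower bound on this interval.

The exact answer there needs other graphs as well. At $\gamma=0.9$ our lower bound for $6t/n^3$ is $0.712$, and those two constructions give about $0.71259$ and $0.71275$. Now join an independent set of size $0.345n$ to a graph made of a clique of size about $0.65024n$ and isolated vertices. This graph is not complete multipartite, and it gives about $0.71253$.

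\begin{problem}
Determine the minimum triangle density for all $\gamma\in(\frac34,1)$.
\end{problem}

Theorem \ref{dens} holds for every $n$, but it is sharp only asymptotically. Theorems \ref{star} and \ref{match} need large $n$, so they do not replace Theorem \ref{old} for small orders.

\begin{problem}
Does Theorem \ref{star} hold for every $n$? For $c\le n/4$, does $\lambda(G)\ge\lambda(K_c\vee T_{n-c,2})$ imply $t(G)\ge t(K_c\vee T_{n-c,2})$?
\end{problem}

\begin{thebibliography}{99}
\small
\bibitem{BBC} J. Balogh, N. Bushaw, M. Collares, H. Liu, R. Morris, M. Sharifzadeh, The typical structure of graphs with no large cliques, Combinatorica 37 (2017) 617--632.
\bibitem{Bol} B. Bollob\'as, On complete subgraphs of different orders, Math. Proc. Cambridge Philos. Soc. 79 (1976) 19--24.
\bibitem{BN} B. Bollob\'as, V. Nikiforov, Cliques and the spectral radius, J. Combin. Theory Ser. B 97 (2007) 859--865.
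\bibitem{CL} H. Chen, Y. Li, Optimal spectral supersaturation for cliques and odd cycles, arXiv:2610.06038.
\bibitem{FLLM} L. Fang, Y. Li, H. Lin, J. Ma, Spectral supersaturation for color-critical graphs, arXiv:2512.22482.
\bibitem{Goo} A. W. Goodman, On sets of acquaintances and strangers at any party, Amer. Math. Monthly 66 (1959) 778--783.
\bibitem{LFP} Y. Li, L. Feng, Y. Peng, A spectral Lov\'asz--Simonovits theorem, arXiv:2408.01709.
\bibitem{LLP} Y. Li, L. Lu, Y. Peng, A spectral Erd\H{o}s--Rademacher theorem, Adv. in Appl. Math. 158 (2024) 102720.
\bibitem{LS} L. Lov\'asz, M. Simonovits, On the number of complete subgraphs of a graph, in: Proc. Fifth British Combinatorial Conference (Aberdeen, 1975), 431--441.
\bibitem{Nik} V. Nikiforov, The number of cliques in graphs of given order and size, Trans. Amer. Math. Soc. 363 (2011) 1599--1618.
\bibitem{NZ} B. Ning, M. Zhai, Counting substructures and eigenvalues I: triangles, European J. Combin. 110 (2023) 103685.
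\bibitem{Raz} A. Razborov, On the minimal density of triangles in graphs, Combin. Probab. Comput. 17 (2008) 603--618.
\bibitem{Rei} C. Reiher, The clique density theorem, Ann. of Math. 184 (2016) 683--707.
\bibitem{Row} P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, Linear Algebra Appl. 110 (1988) 43--53.
\bibitem{WL} Q. Wu, Y. Lu, Strict spectral supersaturation for cliques: extremal graphs and sharp thresholds, arXiv:2610.03337.
\bibitem{Zha} W. Zhang, Walks, infinite series and spectral radius of graphs, arXiv:2406.07821.
\bibitem{Zyk} A. A. Zykov, On some properties of linear complexes, Mat. Sb. 24 (1949) 163--188.
\end{thebibliography}

\end{document}
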